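# The slice-torus invariants of 9₄₂, by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iida, Sano, Sato and Taniguchi proved that the slice-torus invariant $q_M$ equals $-1$ on the knot $9_{42}$, while the slice-torus invariants from Khovanov, Khovanov–Rozansky, Heegaard Floer and instanton homology vanish on it. We give a short proof of the full theorem without computer calculations or Kirby calculus. One rank count for a six-crossing link handles all the Khovanov and Khovanov–Rozansky invariants at once.

## 1. Introduction

A *slice-torus invariant* is a homomorphism $f$ from the smooth concordance group to $\mathbb R$ such that $|f|\le g_4$ and $f(T_{p,q})=(p-1)(q-1)/2$ for positive torus knots. After rescaling to take the value $1$ on the positive trefoil, the following are slice-torus invariants:

* $q_M$, from $\mathbb Z_2$-equivariant Seiberg–Witten theory [IT];
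* the Floer invariants $\tau$ [OS1], $\tau^\#$ [BS1] and $\tilde s$ [DISST];
* the invariants $\widetilde{ss}_c$, for a prime element $c$ of a PID $R$ [SS]. The case $(R,c)=(\mathbb Q[H],H)$ is Rasmussen's invariant $s$ [SS, Theorem 2];
* the $\mathfrak{sl}_N$ invariants $s_{\partial w,\alpha}$, for a monic separable polynomial $\partial w\in\mathbb C[x]$ of degree $N\ge2$ and a root $\alpha$ [LL].

We write $\operatorname{sig}$ for the signature, with $\operatorname{sig}(T_{2,3})=-2$. As in [ISST], the chirality of $9_{42}$ is the one with $\operatorname{sig}(9_{42})=2$.

**Theorem** ([ISST, Theorem 1.1]). *For all $(\partial w,\alpha)$ and $(R,c)$ as above,*
$$q_M(9_{42})=-1,$$
$$s(9_{42})=\tau(9_{42})=s_{\partial w,\alpha}(9_{42})=\tau^\#(9_{42})=\tilde s(9_{42})=\widetilde{ss}_c(9_{42})=0.$$
*In particular, $q_M$ is not a linear combination of the other invariants.*

### Previous work

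The only proof of the full theorem that I know is the one in [ISST]. It has four separate parts.

1. For $s_{\partial w,\alpha}$, it computes the HOMFLY-PT homology of $9_{42}$ by machine. It then analyses Rasmussen's spectral sequences and applies a theorem of Chandler and Gorsky on deformed differentials.
2. For $\widetilde{ss}_c$, it computes Bar-Natan complexes over $\mathbb Z[H]$ with a second program.
3. For $\tau,\tau^\#,\tilde s$, it uses two sequences of Kirby moves.
4. For $q_M$, it verifies Greene's observation that the double branched cover is an L-space, using an exact triangle and the theory of two-fold quasi-alternating links.

Some cases have another proof. Manolescu observed that one chirality of $9_{42}$ bounds a disc in punctured $\overline{\mathbb{CP}}{}^2$ representing a generator; see [Re2], which also points out the role of the torus link $T_{3,3}$ with one component reversed. The adjunction inequalities of Ozsváth–Szabó [OS1] and Ren [Re1] then give the required bound for $\tau$ and for $s$ over a field. Ren's inequality rests on his computation of $s$ for all orientations of all the links $T_{n,n}$. It does not cover $\mathfrak{sl}_N$ for $N\ge3$.

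### What is new

The main new step is Lemma 4, which replaces parts 1 and 2. It uses one skein triple and the identity $N+(N-1)=2N-1$. It works for every $N$, every potential and every $(R,c)$. Apart from the general theory, it needs only the homology of the two-component unlink and of the Hopf link.

For part 3 we keep the reduction to $+1$-surgery used in [ISST], but replace the Kirby moves by a crossing change and a disc of the kind Manolescu found. Part 4 reduces to the remark that the branched cover is spherical. No result of [ISST], [Re1] or [Re2] is assumed.

## 2. The knot, and the value of $q_M$

Let $J$ be the closure of the 4-braid
$$\beta=\sigma_1^{3}\,\sigma_2^{-1}\,\sigma_1^{-2}\,\sigma_3\,\sigma_2^{-1}\,\sigma_3,$$
where $\sigma_i$ denotes a positive crossing.

This closure is a Montesinos diagram. To see this, shade the region $O$ inside the first strand, the two regions $P,Q$ between the second and third strands, and the region $I$ outside the fourth. The Tait graph has three edges $OP$, two edges $OQ$, two edges $PQ$, and a path $PIQ$. The edges $OQ$ have one sign and all the others have the opposite sign. So the graph is a triangle $OPQ$ whose sides are the rational tangles $3$, $-2$ and $1+\frac12+1=\frac52$.

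Up to mirror image, $J$ is therefore the Montesinos knot $M(\frac25,\frac13,-\frac12)$. Its Conway symbol is $22,3,2-$, which is the entry $9_{42}$ of the knot table [Ro].

**Lemma 1.** *Every slice-torus invariant $f$ satisfies $f(J)\ge0$.*

*Proof.* Changing a positive crossing to a negative one does not increase a slice-torus invariant ([Li, Corollary 3]; see also [Le]). Change the last crossing of $\beta$. Since $\sigma_3\sigma_2^{-1}\sigma_3^{-1}=\sigma_2^{-1}\sigma_3^{-1}\sigma_2$, the result is
$$\sigma_1^3\sigma_2^{-1}\sigma_1^{-2}\sigma_2^{-1}\sigma_3^{-1}\sigma_2 .$$
A Markov destabilization deletes the only $\sigma_3^{-1}$ and leaves $\sigma_1^3\sigma_2^{-1}\sigma_1^{-2}$. A second deletes $\sigma_2^{-1}$ and leaves the 2-braid $\sigma_1$, whose closure is the unknot. ∎

**Lemma 2.** *We have $q_M(J)=1$, and $J$ is the mirror image of $9_{42}$.*

*Proof.* The double branched cover of $M(\frac25,\frac13,-\frac12)$ is Seifert fibred over the spherical orbifold $S^2(2,3,5)$, with Euler number $\pm\frac7{30}\ne0$ [Mo]. It is therefore a spherical manifold [Sc], and spherical manifolds are L-spaces [OS3, Proposition 2.3].

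If the double branched cover of a knot $K$ is an L-space, then $q_M(K)=-\operatorname{sig}(K)/2$ [IT, Theorem 4.5]. Hence $q_M(J)=-\operatorname{sig}(J)/2=\pm1$. By Lemma 1 the sign is $+$, and so $\operatorname{sig}(J)=-2$. ∎

It remains to prove $f(J)\le0$ for each of the other invariants.

Take the oriented smoothings of two positive crossings of $\beta$: one $\sigma_1$ and the first $\sigma_3$. Then remove the remaining $\sigma_3$ by destabilization. The result is the three-component link
$$L=\text{closure of the 3-braid }\ \sigma_1^2\,\sigma_2^{-1}\sigma_1^{-2}\sigma_2^{-1}.$$
The third strand closes up to a ring around the first two. Reversing the orientation of this ring gives the closure of the full twist $\sigma_1^2\,\sigma_2\sigma_1^2\sigma_2$. Thus **$L$ consists of three fibres of the positive Hopf fibration, one of them reversed.**

## 3. The Floer invariants

Let $d$ be the Heegaard Floer correction term [OS2] and $h$ the instanton Frøyshov invariant [Fr]. Both vanish on the boundary of an integral homology ball. For every knot $K$:

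* $\tau(K)>0$ implies $d(S^3_1(K))<0$ [HW, §2];
* $\tau^\#(K)>0$ implies $h(S^3_1(K))<0$ [BS2, Proposition 9.2];
* $\tilde s(K)>0$ implies $h(S^3_1(K))<0$ [DISST, Theorem 1.5].

**Lemma 3.** *The manifold $S^3_1(J)$ bounds an integral homology ball. Hence $\tau(J),\tau^\#(J),\tilde s(J)\le0$.*

*Proof.* Let $E$ be the blow-up of $B^4\subset\mathbb C^2$ at the origin. It deformation retracts to the exceptional sphere $e$. The components of $L$ bound disjoint discs in $E$, cut out by the proper transforms of three complex lines. The two smoothings give two bands, which join these discs into one disc $\Delta$ with
$$\partial\Delta=J,\qquad \Delta\cdot e=1+1-1=1.$$

Let $W$ be the complement of an open tubular neighbourhood of $\Delta$. By excision, $H_*(E,W)$ is $\mathbb Z$ in degree 2 and zero otherwise. The map $H_2(E)\to H_2(E,W)$ is intersection with $\Delta$, so it is an isomorphism. Thus $W$ is a homology ball.

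Its boundary is the surgery on $J$ with the framing given by a disjoint push-off $\Delta'$ of $\Delta$. Since $e\cdot e=-1$,
$$0=\Delta\cdot\Delta'=\operatorname{lk}(\partial\Delta,\partial\Delta')-(\Delta\cdot e)^2 .$$
So this framing is $+1$. ∎

## 4. The Khovanov and Khovanov–Rozansky invariants

### 4.1. Definitions and standard facts

We recall both families in the language of divisibility used in [SS]. Let $D$ be an oriented link diagram with a base point, writhe $w(D)$ and $r(D)$ Seifert circles. Each theory provides a cochain complex $C(D)$ of finitely generated free modules over a PID $R$ with a prime $c$. It also provides a canonical cocycle $\psi_D\in C^0(D)$, supported on the oriented resolution.

**(A) For $\widetilde{ss}_c$.** The complex $C(D)$ is the reduced Khovanov complex of the Frobenius algebra $R[x]/(x^2-cx)$, and $\psi_D$ is the reduced Lee cycle [SS]. Put $N=2$ and $\kappa=2$.

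**(B) For $s_{\partial w,\alpha}$.** Let $\widetilde C$ be the reduced complex of [LL, §2.1], with its increasing quantum filtration $F^j$. Gornik's cocycle $g_D$ labels every Seifert circle by $\partial w/(x-\alpha)$. As a cochain it has filtration level $j_0=(N-1)(r(D)-w(D)-1)$. Put
$$R=\mathbb C[c],\qquad C(D)=\bigoplus_j (F^j\widetilde C)\,c^j,\qquad \psi_D=g_D\,c^{j_0},\qquad \kappa=\frac1{N-1}.$$

In both cases write $H(D)$ for the cohomology of $C(D)$. Let $v(D)$ be the largest $k$ such that $c^k$ divides $[\psi_D]$ in $H^0(D)/\text{torsion}$, and set
$$S(D)=\kappa\,v(D)+w(D)-r(D)+1 .$$
We use four standard facts.

**(F1) Colourings** (Lee and Gornik; see [SS, §§2–3], [Go], [LL, §2.1]). The module $H(D)[c^{-1}]$ is free over $R[c^{-1}]$. It has a basis indexed by the colourings of the components by $N$ colours in which the based component has a prescribed colour. The constant colouring corresponds to $[\psi_D]$. A colouring has cohomological degree
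$$2\sum\operatorname{lk}(L_i,L_j),$$
where the sum is over unordered pairs of differently coloured components.

**(F2) Invariance.** The number $S$ is an invariant of based links. On knots it is twice the corresponding normalized slice-torus invariant. On the two-component unlink $U_2$ it is $-1$.

In case (A), the first two statements are the definition and invariance of $\widetilde{ss}_c$ [SS, §4].

In case (B), let $j(D)$ be the filtration level of the class $[g_D]$. Then $v(D)=j_0-j(D)$, so $S(D)=-j(D)/(N-1)$. For knots this is the definition in [LL], up to normalization. Reidemeister moves give filtered homotopy equivalences commuting with the edge variables outside the move [Wu], [LL, §2.1]. They preserve the line spanned by $[g_D]$, since this is the subspace on which all edge variables act by $\alpha$. Thus $j(D)$ is invariant for links as well.

In both cases the crossingless diagram of $U_2$ has $v=w=0$ and $r=2$, so $S(U_2)=-1$.

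**(F3) Skein sequences.** Let $D_+,D_-,D_0$ be an oriented skein triple. Let $X$ be the complex of the other resolution of the crossing, graded by the remaining crossings. This resolution is the unoriented smoothing in case (A) and the thick edge in case (B). Splitting the cube of resolutions at the crossing gives exact sequences
$$H^{n-1}(D_0)\to H^{n-1}(X)\to H^n(D_+)\xrightarrow{\ p\ }H^n(D_0),\tag{1}$$
$$H^n(D_0)\xrightarrow{\ i\ }H^n(D_-)\to H^{n+1}(X).\tag{2}$$
The map $p$ is induced by projection onto a face of the cube, and $i$ by inclusion of a face. The three diagrams have the same oriented resolution, so
$$p[\psi_{D_+}]=[\psi_{D_0}],\qquad i[\psi_{D_0}]=[\psi_{D_-}].$$
(In case (B), the filtration shift of the face equals the change in $j_0$.) In particular $v(D_+)\le v(D_0)$, that is,
$$S(D_+)\le S(D_0)+1.\tag{3}$$

**(F4) Unlinks and Hopf links.** The module $H(D)$ is free when $D$ represents $U_2$, or a connected sum of two Hopf links based on the middle component.

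Indeed, $C(D)/cC(D)$ is the ordinary reduced Khovanov or $\mathfrak{sl}_N$ complex over the field $\mathbb F=R/(c)$. For $U_2$ its cohomology lies in degree $0$. For the positive Hopf link it is homotopy equivalent to the familiar complex
$$\mathbb F[x]/(x^N)\twoheadrightarrow \mathbb F[x]/(x^{N-1})\xrightarrow{\,0\,}\mathbb F[x]/(x^{N-1})$$
in degrees $0,1,2$ (cf. [Ra1]). The negative Hopf link gives the dual complex. Connected sum at the base point gives the tensor product; this is immediate in case (A), and is [Ra2, Lemma 7.8] in case (B).

So for the links in question, the cohomology of $C(D)/cC(D)$ lies in even degrees. By (F1), the torsion of $H(D)$ is a sum of modules $R/(c^k)$. Any such summand would contribute to the cohomology of $C(D)/cC(D)$ in two adjacent degrees. Hence there is no torsion.

### 4.2. The rank count

Base all braid closures at the top of the second strand. We combine the two skein sequences through their common term $X$, as Rasmussen does in [Ra1].

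**Lemma 4.** *In every theory (A) or (B), we have $S(L)=-2$.*

*Proof.* Consider the skein triple at one of the two crossings $\sigma_1^{-1}$ of $L$:

| Diagram | 3-braid | Closure |
|---|---|---|
| $D_-$ | $\sigma_1^2\sigma_2^{-1}\sigma_1^{-2}\sigma_2^{-1}$ | $L$ |
| $D_0$ | $\sigma_1^2\sigma_2^{-1}\sigma_1^{-1}\sigma_2^{-1}=\sigma_1\sigma_2^{-1}\sigma_1^{-1}$ | $U_2$ |
| $D_+$ | $\sigma_1^2\sigma_2^{-1}\sigma_1^{-1}\sigma_1\sigma_2^{-1}=\sigma_1^2\sigma_2^{-2}$ | a sum of two Hopf links, based in the middle |

We count colourings using (F1). For $D_\pm$, let $a_1,a_2,a_3$ be the colours of the three strands, with $a_2$ prescribed.

* For $D_0$, all $N$ colourings have degree $0$. By (F4), $H^0(D_0)\cong R^N$ and $H^1(D_0)=0$.
* For $D_+$, the linking numbers are $(\mathrm{lk}_{12},\mathrm{lk}_{13},\mathrm{lk}_{23})=(1,0,-1)$. A colouring has degree $2$ exactly when $a_1\ne a_2=a_3$. By (F4), $H^2(D_+)\cong R^{N-1}$.
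* For $D_-$, the linking numbers are $(1,-1,-1)$. A colouring has degree $0$ exactly when $a_3=a_1$ or $a_3=a_2$. So $H^0(D_-)$ has rank $2N-1$.

Since $H^1(D_0)=0$, sequence (1) embeds $H^1(X)$ in $H^2(D_+)$. Sequence (2) then gives an exact sequence
$$R^N\cong H^0(D_0)\xrightarrow{\ i\ }H^0(D_-)\longrightarrow R^{N-1}.$$
The middle term has rank $2N-1$, so the image of $i$ has rank $N$, and $i$ is injective. Its cokernel is a submodule of $R^{N-1}$, hence free. Thus $i$ is a split injection, and so it preserves divisibility modulo torsion.

As $i[\psi_{D_0}]=[\psi_{D_-}]$, we obtain $v(D_-)=v(D_0)$. The two diagrams have the same Seifert circles, and $w(D_-)=w(D_0)-1$. Therefore $S(L)=S(U_2)-1=-2$. ∎

For Rasmussen's invariant over a field, this value is a special case of [Re1, Theorem 1.1].

## 5. Proof of the theorem

The link $L$ is obtained from $J$ by smoothing two positive crossings. By (3) and Lemma 4,
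$$S(J)\le S(L)+2=0 .$$
So $\widetilde{ss}_c(J)\le0$ for all $(R,c)$, which includes $s(J)\le 0$, and $s_{\partial w,\alpha}(J)\le0$ for all $(\partial w,\alpha)$. Lemma 3 gives the same inequality for $\tau$, $\tau^\#$ and $\tilde s$. By Lemma 1, all these invariants vanish on $J$.

By Lemma 2, $q_M(J)=1$ and $9_{42}$ is the mirror image of $J$. All the invariants change sign under mirroring. Hence $q_M(9_{42})=-1$, while the other invariants, and all their linear combinations, vanish on $9_{42}$. ∎
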